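# Coarsely Bounded Generation Between the Pure and Full Mapping Class Groups of an Infinite Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every locally finite, infinite graph, we determine which closed groups lying between the pure and the full mapping class group are generated by a coarsely bounded set. The criterion involves only the action on the end space, and for the trivial action it is the theorem of Domat–Hoganson–Kwak. We do the same for local and global coarse boundedness. For graphs with stable ends, we deduce an explicit classification of the full mapping class groups with each of these three properties.

## 1. Introduction

Let $\Gamma$ be a connected, locally finite, infinite graph. Its mapping class group $\mathrm{Map}(\Gamma)$, introduced by Algom-Kfir–Bestvina [AB], is a Polish group that plays the part of $\mathrm{Out}(F_n)$ in infinite type. By work of Rosendal [R], a Polish group has a canonical quasi-isometry type once it is generated by a *coarsely bounded* (CB) set. Deciding when this happens is therefore the first problem in the large-scale geometry of these groups.

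Write $E$ for the end space of $\Gamma$ and $E_\ell$ for the set of ends accumulated by loops. There is an exact sequence
$$1\to \mathrm{PMap}(\Gamma)\to \mathrm{Map}(\Gamma)\xrightarrow{\ \sigma\ }\mathrm{Homeo}(E,E_\ell)\to 1 .$$
Domat–Hoganson–Kwak settled the problem for the kernel. They determined when $\mathrm{PMap}(\Gamma)$ is CB or locally CB in [DHK1]. In [DHK2, Theorem A] they proved that, unless $\Gamma$ is a tree, it is CB generated exactly when $E_\ell$ is finite and $E\setminus E_\ell$ is discrete. For the full group, the closest results we know concern two families. Udall [U, Theorem 8.20] proved CB generation for translatable graphs with tame end space, and Branman–Domat–Hoganson–Lyman [BDHL] treated trees with countably many ends.

We treat all graphs and all closed intermediate groups together. These are the groups
$$\mathrm{Map}_H(\Gamma):=\sigma^{-1}(H),\qquad H\le \mathrm{Homeo}(E,E_\ell)\text{ closed}.$$
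For a tree, $\mathrm{Map}_H(\Gamma)=H$, so any answer has to involve the coarse geometry of $H$. We determine exactly what else it involves.

Call a clopen subset of $E_\ell$ **periodic** if its $H$-orbit is finite. When there are only finitely many periodic sets, the minimal nonempty ones partition $E_\ell$, and we call them **blocks**.

A block $\Theta$ **absorbs** a clopen set $U\subset E$ if the following holds for every neighborhood $W$ of $\Theta$ in $E$. There are a finite set $Q\subset E$, an integer $k$, and a CB subset $B$ of $H$ whose elements preserve $\Theta$, such that every compact subset of $U\setminus Q$ is covered by $k$ sets $hW$ with $h\in B$.

**Theorem A.** *Suppose $\Gamma$ is not a tree, and let $H\le\mathrm{Homeo}(E,E_\ell)$ be closed. Then $\mathrm{Map}_H(\Gamma)$ is CB generated if and only if $H$ is CB generated and:*

1. *$E_\ell$ has only finitely many periodic subsets;*
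2. *every block absorbs some clopen neighborhood of itself in $E$;*
3. *for every compact $H$-invariant set $Z\subset E\setminus E_\ell$, the $\mathbb ZH$-module $C(Z,\mathbb Z)$ of locally constant functions is finitely generated.*

*It is locally CB if and only if $H$ is locally CB and (1) and (2) hold. When $\Gamma$ has infinite rank, it is CB if and only if $H$ is CB and $E_\ell$ is a single block that absorbs $E$.*

**Remark 1.1.** For $H=1$, condition (1) says that $E_\ell$ is finite, and (3) says that $E\setminus E_\ell$ is discrete. Together they imply (2): if $U$ is clopen and $U\cap E_\ell$ is one point, then $U\setminus W$ is finite for every neighborhood $W$ of that point. So this case is [DHK2, Theorem A]. In general the three conditions are independent (Remark 5.3).

The main tool is a description of which natural subgroups of $\mathrm{PMap}(\Gamma)$ become bounded in $\mathrm{Map}_H(\Gamma)$. It gives the following.

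**Theorem B.** *Suppose $\Gamma$ has infinite rank and $H$ is locally CB. Then $\mathrm{PMap}(\Gamma)$ is CB in $\mathrm{Map}_H(\Gamma)$ if and only if $E_\ell$ is a single block that absorbs $E$. In that case $\sigma:\mathrm{Map}_H(\Gamma)\to H$ is a coarse equivalence, and it is a quasi-isometry if $H$ is CB generated.*

**Corollary C.** *Suppose $E=E_\ell$. Then $\mathrm{Map}(\Gamma)$ is locally CB, respectively CB generated, if and only if $\mathrm{Homeo}(E)$ is. If $E\cong\omega^\alpha n+1$, with $n\ge2$ and $\alpha$ a countable successor ordinal, then $\mathrm{Map}(\Gamma)$ is quasi-isometric to the countably infinite Hamming cube.*

The last assertion relies on the corresponding theorem of Domat–Hoganson–Lyman [DHL] for $\mathrm{Homeo}(E)$.

For the full group, the criterion becomes purely topological when the ends are stable in the sense of Mann–Rafi [MR]. Take $H=\mathrm{Homeo}(E,E_\ell)$, and require homeomorphisms between subsets of $E$ to respect $E_\ell$. We use the following terms.

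- A clopen neighborhood $A$ of $x\in E$ is **stable** if every neighborhood of $x$ contains a clopen neighborhood $A'$ with $(A',x)\cong(A,x)$. We call $x$ its center. The graph is **stable** if every end has a stable neighborhood.
- $O(x)$ is the set of ends whose orbit has $x$ as an accumulation point. The end $x$ has **Cantor type** if $x\in O(x)$.
- An invariant set is **cocompact** if it equals $HC$ for some compact set $C$.

If $\Gamma$ is stable, write $E=A_1\sqcup\dots\sqcup A_m$, where $A_i$ is a stable neighborhood of $x_i$ and $m$ is minimal. For $J\subset\{1,\dots,m\}$ put
$$O_J=\bigcup_{i\in J}O(x_i),\qquad R_J=O_J\cap O_{J^c},\qquad O=O_{\{1,\dots,m\}},\qquad I=\{i:x_i\in E_\ell\}.$$

**Theorem D.** *Let $\Gamma$ be stable.*

*(a) $\mathrm{Map}(\Gamma)$ is locally CB.*

*(b) It is CB generated if and only if every $R_J$ is cocompact and, unless $\Gamma$ is a tree, $O\setminus O_I$ is cocompact.*

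*(c) If $\Gamma$ is a tree, it is CB if and only if every $R_J$ is a finite, possibly empty, union of sets $O(y)$ with $y$ of Cantor type. If $\Gamma$ has infinite rank, it is CB if and only if the same condition holds, $O=O_I$, and $R_J$ meets $E_\ell$ whenever $\emptyset\ne J\subsetneq I$.*

In finite positive rank the group is CB only for the graph with one loop and one end (Remark 5.2). The table lists the strongest property of $\mathrm{Map}(\Gamma)$ when $E\cong\omega^\alpha n+1$ with $\alpha\geq 1$ countable. The entries for trees are due to [BDHL].

| | $n=1$, $\alpha$ successor | $n=1$, $\alpha$ limit | $n\ge2$, $\alpha$ successor | $n\ge 2$, $\alpha$ limit |
|---|---|---|---|---|
| tree, or $E_\ell=E$ | CB | CB | CB generated | locally CB |
| finite positive rank | CB generated | locally CB | CB generated | locally CB |

### Comparison with Earlier Work

Theorem D is a graph counterpart of the Mann–Rafi classification for surfaces [MR]. Stability of all ends is a stronger hypothesis than their tameness. Theorems A and B and Corollary C assume neither. Klein [K] has studied stability for graphs in connection with dense conjugacy classes.

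We use the characterization of flux zero maps from [DHK2]. From [DHK1] we take the use of flux as an obstruction, and the device of conjugating by loop swaps to move a compactly supported map. Lemma 4.2 is modeled on a lemma of Dixon–Neumann–Thomas [DNT] about symmetric groups of overlapping sets. Section 6 uses the shifting arguments of [MR] and extends the graph of partitions in [BDHL].

### A Remaining Question

Without stability, Theorem A reduces the problem for the full group to the following question, which we do not answer.

**Question 1.2.** For which unstable pairs $(E,E_\ell)$ is $\mathrm{Homeo}(E,E_\ell)$ CB generated?

### Outline

Section 2 sets up coordinates and two families of mapping classes. Section 3 uses flux to show that these families are dense in the pure group. Theorem B is proved in Section 4, and Theorem A in Section 5. Section 6 contains the proofs of Corollary C and Theorem D.

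## 2. Preliminaries

### 2.1. Graphs and their mapping classes

Up to proper homotopy equivalence, $\Gamma$ is a locally finite tree $T$ with at most one loop attached at each vertex; see [AB, Section 2]. Fix a root $o\in T$ and orient the loops. Let $L$ be the set of loops, and put
$$\Omega=E\sqcup L,\qquad X=E\setminus E_\ell .$$
Identify each loop with its base vertex, and topologize $\Omega$ as a subspace of the end compactification of $T$. Then $\Omega$ is compact, metrizable and totally disconnected. Loops are isolated points, they accumulate exactly on $E_\ell$, and $X$ is open in $\Omega$.

A **branch** is the part of $\Gamma$ lying at or beyond a vertex, as seen from $o$. Its **trace** is the clopen subset of $\Omega$ formed by its loops and ends.

A subgraph $K$ is **tidy** if it is a finite subtree containing $o$, together with the loops at its vertices, and each component of $\Gamma\setminus K$ either is an infinite tree or has infinite rank. Let $\mathcal P_K$ be the partition of $\Omega$ into the individual loops of $K$ and the traces of these components. Each part is a single loop, lies in $X$, or meets $E_\ell$. Tidy subgraphs exhaust $\Gamma$, and any clopen partition of $\Omega$ is refined by $\mathcal P_K$ for large $K$.

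Let $\mathcal V_K$ consist of the classes with a representative that is the identity on $K$ and restricts to a proper homotopy equivalence of each complementary component, relative to its attaching point. These open subgroups form a neighborhood basis at the identity [AB].

Collapsing $T$ identifies $\pi_1(\Gamma)$ with the free group $\mathbb F$ on $L$, so every edge path reads a word. For $A\subset\Omega$, let $\mathbb F_A$ be the subgroup generated by $A\cap L$.

Let $g$ be a proper map that sends vertices to vertices and induces a homeomorphism of $(E,E_\ell)$. Let $\varphi_g$ be the induced endomorphism of $\mathbb F$, and let $u_g(v)$ be the word read by $g([o,v])$. If a path from $v$ to $v'$ reads $w$, then its image reads
$$u_g(v)^{-1}\varphi_g(w)\,u_g(v').\tag{2.1}$$
The function $u_g$ is constant near each end in $X$, so it defines a locally constant function $u_g:X\to\mathbb F$.

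We call $(\varphi_g,u_g)$, and any pair $(c\varphi_gc^{-1},cu_g)$ with $c\in\mathbb F$, **coordinates** for $g$. Properly homotopic maps have the same coordinates. By (2.1), coordinates for a composition are given by
$$\varphi_{fg}=\varphi_f\varphi_g,\qquad u_{fg}(x)=\varphi_f(u_g(x))\,u_f(gx).\tag{2.2}$$
An element of $\mathcal V_K$ has coordinates satisfying
$$\varphi(\mathbb F_A)=\mathbb F_A,\qquad u(A\cap X)\subset\mathbb F_A\qquad\text{for all }A\in\mathcal P_K.\tag{2.3}$$

**Fact 2.1** ([AB, Theorems 3.1 and 3.5]). *A proper map is properly homotopic to the identity if it fixes every end, induces the trivial outer automorphism, and preserves the proper homotopy class of every line with both ends in $X$.*

Hence a mapping class is determined by its coordinates and its action on $E$. The identities in the next subsection follow from this and (2.2).

### 2.2. Elements of $\mathrm{Map}(\Gamma)$

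#### 2.2.1. Loop permutations

Let $\Sigma$ be the group of homeomorphisms of $\Omega$ that preserve $L$. Given $s\in\Sigma$, send each loop $a$, with its base vertex, to $s(a)$. Send each remaining vertex $v$ to a vertex close to $s(e)$, where $e$ is an end nearest to $v$ in the compactification, with error tending to $0$ as $v$ leaves compact sets. Send the edges of $T$ to geodesics in $T$.

This gives a proper map with coordinates $(s,1)$. The maps for $s$ and $s^{-1}$ are inverse up to the straight-line homotopy in $T$, so we may regard $\Sigma$ as a subgroup of $\mathrm{Map}(\Gamma)$. If $s$ preserves each part of $\mathcal P_K$, the construction can be done in each component separately, and then $s\in\mathcal V_K$.

For clopen $A\subset\Omega$, let $S(A)\le\Sigma$ consist of the elements that are the identity on $E$ and outside $A$. It contains the **transpositions** of loops in $A$. For distinct $e_\pm\in A\cap E_\ell$, it also contains **shifts** $a_i\mapsto a_{i+1}$, where the $a_i\in A$ are distinct loops tending to $e_\pm$ as $i\to\pm\infty$. A shift can be chosen to fix any given finite set of loops.

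The following extension argument is classical.

**Lemma 2.2.** *Let $\mathcal P$ be a clopen partition of $\Omega$. If $h\in \mathrm{Homeo}(E,E_\ell)$ preserves $A\cap E$ for all $A\in\mathcal P$, then $h$ extends to an element of $\Sigma$ preserving every $A\in\mathcal P$.*

*Proof.* Work in one part $A$. If it has finitely many loops, fix them. Otherwise let $r(a)$ be a point of $A\cap E_\ell$ nearest to the loop $a\in A$. The distances $\delta(a)=d(a,r(a))>0$ tend to $0$.

Build a permutation $s$ of $A\cap L$ by back and forth. At odd steps, take the first $a$ not yet in the domain, and choose an unused $s(a)$ within $\delta(a)$ of $h(r(a))$. At even steps, take the first $a$ not yet in the range, and choose an unused $s^{-1}(a)$ within $\delta(a)$ of $h^{-1}(r(a))$. Then $a_n\to e\in E_\ell$ implies $s(a_n)\to h(e)$. So $s\cup h$ is a continuous bijection of the compact set $A$. ∎

#### 2.2.2. Finitary maps

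Take a finite set $L_0\subset L$ of **letters**, an automorphism $\psi\in\mathrm{Aut}(\mathbb F_{L_0})$, and a locally constant function $u:\Omega\setminus L_0\to\mathbb F_{L_0}$. Let $p(u)\psi$ be the pure class with coordinates $(\varphi,u|_X)$, where
$$\varphi(a)=\psi(a)\quad(a\in L_0),\qquad \varphi(a)=u(a)\,a\,u(a)^{-1}\quad(a\notin L_0).$$
The set of letters can always be enlarged. To realize this class, enlarge $L_0$ to the loops of a tidy $K$ such that $u$ is constant on the remaining parts of $\mathcal P_K$. Apply $\psi$ in $K$, and insert the appropriate value of $u$ into each edge leaving $K$. Thus $p(u)$ is a product of word maps in the sense of [DHK1].

Every compactly supported class has this form. To see this, apply (2.1) with a tidy $K$ containing the support and its image.

For clopen $A\subset \Omega$, let $D(A)$ be the group of classes $p(u)\psi$ with $L_0\subset A$ and $u=1$ outside $A$. Functions defined on a clopen subset are always extended by $1$. We write $p(Y,w)$ for $p(u)$ when $u=w$ on $Y$. For a common set of letters,
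$$p(u)p(u')=p(u'u),\qquad \psi\,p(u)\,\psi^{-1}=p(\psi\circ u).$$
For $s\in\Sigma$ we have $s\,p(Y,w)\,s^{-1}=p(sY,s(w))$ and $sD(A)s^{-1}=D(sA)$. Hence
$$N(A):=S(A)D(A)$$
is a subgroup of $\mathrm{PMap}(\Gamma)$, and $sN(A)s^{-1}=N(sA)$. The groups associated with disjoint sets commute. If $A\in\mathcal P_K$ meets $E_\ell$, then $N(A)\subset\mathcal V_K$. For the other parts, $N(A)$ is finite.

### 2.3. Coarsely bounded sets

Let $G$ be a Polish group with a neighborhood basis of open subgroups at the identity. For an open subgroup $V$, call a set **$V$-bounded** if it lies in $(F\cup V)^k$ for some finite $F\subset G$ and some $k$. This property is preserved by finite unions, products, inverses and closures.

A set is **CB** in $G$ if and only if it is $V$-bounded for every $V$ in the basis [R, Proposition 2.15]. The group is **locally CB** if it has a CB open subgroup. It is **CB generated** if and only if it is locally CB and finitely generated over every open subgroup; the necessity of local boundedness is the Baire category theorem. All three properties pass to quotients by closed normal subgroups.

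**Lemma 2.3.** *Let $G_1\le G$ be open and of finite index. A subset of $G_1$ that is CB in $G$ is CB in $G_1$. If $G$ is finitely generated over every open subgroup, then so is $G_1$.*

*Proof.* Let $V\le G_1$ be open, let $R\ni1$ be a right transversal for $G_1$, and put $V'=\bigcap_{r\in R}r^{-1}Vr$. Suppose $g=f_1v_1\cdots f_kv_k\in G_1$, with $f_i\in F$ and $v_i\in V'$. Put $r_0=1$, and choose $r_i\in R$ with $r_{i-1}f_ir_i^{-1}\in G_1$. Then $r_k=1$ and
$$g=\prod_{i=1}^k(r_{i-1}f_ir_i^{-1})(r_iv_ir_i^{-1}).$$
The factors lie in $V$ or in the finite set $G_1\cap RFR^{-1}$. Both statements follow. ∎

From now on, $G=\mathrm{Map}_H(\Gamma)$ and $\Sigma_H=\Sigma\cap G$. By Lemma 2.2, $\sigma(\Sigma_H)=H$.

## 3. Flux and dense subgroups

### 3.1. Flux maps on stabilizers

Let $M=H_1(\Gamma;\mathbb Q)$, with basis $L$, and let $M_A$ be the span of $A\cap L$. Let $b_g:X\to M$ be the abelianization of $u_g$. It is well defined up to an additive constant, and (2.2) gives
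$$b_{fg}(x)=f_*b_g(x)+b_f(gx).\tag{3.1}$$

**Lemma 3.1.** *Let $A\subset\Omega$ be clopen, and suppose $g\in\mathrm{Map}(\Gamma)$ preserves $A\cap E_\ell$. Then there is a finite-dimensional subspace $M(g)$ such that $g_*M_A$ and $b_g(A\cap X)$ both lie in $M_A+M(g)$.*

*Proof.* Each end in $A\cap E_\ell$ belongs to a branch that $g$ maps into a branch with trace in $A$. Let $v$ be the root of the first branch. By (2.1), $g_*a\in M_A$ for each of its loops $a$, and $u_g(x)\in u_g(v)\mathbb F_A$ for each of its ends $x\in X$.

Finitely many such branches cover $A\cap E_\ell$. The rest of $A$ consists of finitely many loops and a compact subset of $X$, on which $b_g$ takes finitely many values. ∎

Applying the lemma to $g^{\pm1}$ shows that
$$\Phi_A(g)=\dim\frac{g_*M_A}{g_*M_A\cap M_A}-\dim\frac{M_A}{g_*M_A\cap M_A}$$
is an integer. Relative dimension is additive, so $\Phi_A$ is a homomorphism on the stabilizer of $A\cap E_\ell$. It is continuous by (2.3).

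The corank of a free factor is its codimension in homology. So on $\mathrm{PMap}(\Gamma)$, the map $\Phi_A$ is, up to sign, the flux map of [DHK1, DHK2] associated with $A\cap E_\ell$. There it is additive in $A$, and it vanishes if $A=\Omega$ or $A\cap E_\ell=\emptyset$. For $s\in S(\Omega)$, it is the number of loops leaving $A$ minus the number entering $A$.

**Lemma 3.2.** *If $S(A)$ is CB in $G$, then every periodic set either contains or misses $A\cap E_\ell$.*

*Proof.* Write the periodic set as $A'\cap E_\ell$, with $A'\subset\Omega$ clopen. Its stabilizer in $G$ is open and of finite index. By Lemma 2.3, $\Phi_{A'}$ is bounded on $S(A)$. If $A'$ separated two points of $A\cap E_\ell$, the powers of a shift between them would contradict this. ∎

### 3.2. Approximating pure mapping classes

**Lemma 3.3.** *Let $\mathcal P$ be a clopen partition of $\Omega$, and let $s\in S(\Omega)$. Only finitely many loops, say $c$, are sent by $s$ to a different part. If $\Phi_A(s)=0$ for all $A\in\mathcal P$, then $s=ts'$, where $s'\in\prod_{A\in\mathcal P}S(A)$ and $t$ is a product of at most $c$ transpositions of loops moved by $s$.*

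*Proof.* The points that change parts form a clopen set missing $E$, so there are finitely many. Under the hypothesis, as many of them enter each part as leave it. So a permutation $t^{-1}$ of their $c$ images returns each one to its original part. ∎

**Fact 3.4** ([DHK2, Proposition 3.2 and Theorem 3.11]). *A pure mapping class on which all flux maps vanish is a limit of compactly supported classes.*

**Proposition 3.5.** *The group $N(\Omega)$ is dense in $\mathrm{PMap}(\Gamma)$. For tidy $K$, the group $\mathrm{PMap}(\Gamma)\cap\mathcal V_K$ lies in the closure of $\prod_{A\in\mathcal P_K}N(A)$.*

*Proof.* Let $g$ be pure. We first find $s\in S(\Omega)$ with the same fluxes as $g$. Take a tidy exhaustion $K_1\subset K_2\subset\cdots$, and put $\mathcal P_0=\{\Omega\}$, $\mathcal P_n=\mathcal P_{K_n}$ and $t_0=1$.

Suppose $t_{n-1}\in S(\Omega)$ has the same flux as $g$ on each part of $\mathcal P_{n-1}$. Inside such a part, the discrepancies on the parts of $\mathcal P_n$ sum to zero, and they vanish on parts missing $E_\ell$. So there is a finite product $s_n$ of shifts, each supported in a part of $\mathcal P_{n-1}$, such that $t_n=s_nt_{n-1}$ has the same flux as $g$ on each part of $\mathcal P_n$. Choose these shifts to fix the loops of $K_n$ and their images under $t_{n-1}$.

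The maps $t_n$ converge uniformly on $\Omega$, and the sequences $t_n^{\pm1}(a)$ are eventually constant for each loop $a$. Hence the limit $s$ lies in $S(\Omega)$. Since $st_n^{-1}$ preserves each part of $\mathcal P_n$, it has the required fluxes. By Fact 3.4, $s^{-1}g\in\overline{D(\Omega)}$. This proves the first claim.

If $g\in\mathcal V_K$, take $K_1=K$ and $s_1=1$, so that $s\in\prod_{A\in \mathcal P_K}S(A)\subset\mathcal V_K$. As $\mathcal V_K$ is open, it remains to show that $D(\Omega)\cap\mathcal V_K\subset\prod_{A\in\mathcal P_K}D(A)$.

After a change of coordinates and an enlargement of $L_0$, an element of this intersection has the form $p(u)\psi$ with (2.3) satisfied. Then $\psi$ preserves each $\mathbb F_{A\cap L_0}$. For a loop $a\in A\setminus L_0$ we have $u(a)au(a)^{-1}\in\mathbb F_A$, and $a$ does not occur in $u(a)$, so $u(a)\in\mathbb F_A$. The same inclusion holds on $A\cap X$ by (2.3), and on $A\cap E_\ell$ by continuity. So $p(u)\psi$ splits as required. ∎

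## 4. Bounded subgroups of the pure mapping class group

This section proves the following statement, from which Theorem B follows.

**Theorem 4.1.** *Suppose $H$ is locally CB and condition (1) holds. Let $\Theta$ be a block, and let $A\subset\Omega$ be clopen with $\emptyset\ne A\cap E_\ell\subset\Theta$. Then $N(A)$ is CB in $G$ if and only if $\Theta$ absorbs $A\cap E$.*

### 4.1. Small sets

Fix a tidy $K$ and put $V=G\cap\mathcal V_K$. Call a clopen set $A\subset\Omega$ **small** if $N(A)$ is $V$-bounded. The parts of $\mathcal P_K$ are small. Clopen subsets and $\Sigma_H$-translates of small sets are small.

The set of all transpositions is $V$-bounded, because it has finitely many orbits under conjugation by $V\cap S(\Omega)$.

**Lemma 4.2.** *If $A$ and $A'$ are small and $A\cap A'$ meets $E_\ell$, then $A\cup A'$ is small. In particular, a small set meeting $E_\ell$ remains small when finitely many loops are added.*

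*Proof.* The set $A\cap A'$ contains infinitely many loops. Given an element of $D(A\cup A')$, conjugate it by one finite permutation in $S(A)$ and one in $S(A')$ so that all its letters lie in $A\cap A'$. It then factors as
$$p(u|_A)\cdot p(u|_{A'\setminus A})\psi\in D(A)D(A').$$
So $D(A\cup A')$ is $V$-bounded.

Now let $s\in S(A\cup A')$. If $\Phi_{A\setminus A'}(s)\neq0$, then $A\setminus A'$ meets $E_\ell$. We cancel this flux by a power of a shift in $S(A)$ between $A\setminus A'$ and $A\cap A'$. Likewise, we cancel $\Phi_{A'\setminus A}(s)$ by an element of $S(A')$. The flux of $A\cap A'$ then vanishes as well. By Lemma 3.3, the resulting element lies in $D(A\cup A')S(A)S(A')$. Thus $A\cup A'$ is small.

For the last statement, take $A'=tA$, where $t$ transposes a new loop with a loop of $A$. ∎

Assume (1), and let $\Theta_1,\dots,\Theta_n$ be the blocks. Fix, independently of $V$, disjoint clopen sets $U_1,\dots,U_n\subset\Omega$ that cover $L$ and satisfy $U_j\cap E_\ell=\Theta_j$.

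**Lemma 4.3.** *For each $j$ there is a small set $W_j\subset U_j$ that contains $\Theta_j$ and all loops of $U_j$. In particular, $S(U_j)=S(W_j)$ is $V$-bounded.*

*Proof.* Call two points of $E_\ell$ equivalent if some small set contains both. By Lemma 4.2 this is an equivalence relation. Its classes are open and are permuted by $H$. By compactness they are finite in number, so they are periodic. Hence $\Theta_j$ lies in one class.

Cover $\Theta_j$ by finitely many small sets that contain a common point of $\Theta_j$. Their union is small. Intersect it with $U_j$, and add the finitely many loops of $U_j$ that are missing. ∎

Next we lift bounded subsets of $H$ while controlling how many loops change blocks. For $s\in\Sigma_H$, write $s\Theta_j=\Theta_{s(j)}$ and put
$$\lambda(s)=\sum_j\#\{a\in L\cap U_j:\ s(a)\notin U_{s(j)}\}.$$
This number is finite, since $U_j\setminus s^{-1}U_{s(j)}$ is clopen and misses $E_\ell$. The function $\lambda$ is subadditive and invariant under inversion. In finite rank there are no blocks; we then omit the $U_j$ and put $\lambda=0$.

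**Lemma 4.4.** *Every CB subset $B$ of $H$ is the image of a $V$-bounded set $\widetilde B\subset\Sigma_H$ on which $\lambda$ is bounded.*

*Proof.* Let $\Sigma'$ consist of the elements of $\Sigma_H$ that preserve each $U_j$ and each part of $\mathcal P_K$. Then $\Sigma'\subset V$, and $\lambda$ vanishes on $\Sigma'$. By Lemma 2.2, $\sigma(\Sigma')$ is open in $H$. So $B\subset\sigma\big((F\cup\Sigma')^k\big)$ for some finite $F\subset\Sigma_H$ and some $k$. Take lifts in $(F\cup\Sigma')^k$. ∎

### 4.2. Absorption implies boundedness

*Proof of Theorem 4.1, "if".* Let $\Theta=\Theta_j$, and fix $V$ as above. We show that $A$ is small. Put $W=W_j$ and $Y=(A\setminus W)\cap E$, so that $Y$ is a compact open subset of $X$. Only finitely many loops of $A$ lie outside $W$. By Lemma 4.2, it suffices to show that $W\cup Y$ is small. Since $Y$ contains no loops, this reduces to showing that
$$\{p(u): u:Y\to\mathbb F_W\text{ locally constant}\}$$
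is $V$-bounded.

First fix a clopen set $Y'\subset Y$ and a loop $a_0\in W$. Any $w\in\mathbb F_W$ equals $(wa)a^{-1}$, where $a\in W$ is a loop not occurring in $w$. Each of these two factors has the form $\psi(a_0)$ for an automorphism $\psi\in D(W)$, and
$$p(Y',\psi(a_0))=\psi\, p(Y',a_0)\,\psi^{-1}.$$
Hence $\{p(Y',w):w\in\mathbb F_W\}$ is $V$-bounded.

Let $Q,k,B$ be given by absorption for the neighborhood $W\cap E$. Fix disjoint clopen neighborhoods $Y_z\subset Y$ of the points $z\in Q\cap Y$. After multiplying $p(u)$ by the elements $p(Y_z,u(z)^{-1})$, we may assume that the support of $u$ is a compact open subset of $Y\setminus Q$. Then
$$p(u)=p(u_1)\cdots p(u_k),$$
where $u_i$ takes values in $\mathbb F_W$ and is supported in $Y\cap h_i(W\cap E)$ for some $h_i\in B$.

Take $\widetilde B$ from Lemma 4.4, with $\lambda\le c$ on $\widetilde B$, and lift $h_i$ to $s_i\in\widetilde B$. Since $s_i$ preserves $\Theta_j$, at most $c$ loops of $W$ lie outside $s_iW$. The function $u_i$ uses finitely many letters, and $s_iW$ contains infinitely many loops. So a product $t_i$ of at most $c$ transpositions moves all those letters into $s_iW$. As $t_i$ fixes $Y$ pointwise,
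$$t_i\,p(u_i)\,t_i^{-1}\in D(s_iW)=s_iD(W)s_i^{-1}.$$
Every factor ranges over a $V$-bounded set that does not depend on $u$. ∎

### 4.3. Boundedness implies absorption

*Proof of Theorem 4.1, "only if".* It suffices to consider neighborhoods $W\cap E$, where $W\subset\Omega$ is clopen and $W\cap E_\ell=\Theta$. Put $Y=(A\setminus W)\cap E\subset X$, which we may assume is nonempty, and put $M'=M_{\Omega\setminus W}$.

Choose $K$ so large that $W$ is a union of parts of $\mathcal P_K$ and the image of $V=G\cap\mathcal V_K$ is CB in $H$. Apply Lemma 2.3 to the stabilizer of $\Theta$. It gives $k\ge1$ and a finite symmetric set $F$ preserving $\Theta$ such that $N(A)\subset(F\cup V)^k$. The set
$$B=\sigma\big((F\cup V)^k\big)$$
is CB in $H$, and its elements preserve $\Theta$.

By Lemma 3.1 and (2.3), there is a constant $c$ with the following property. For each $f\in F\cup V$, both $f_*M'$ and $b_f(X\setminus W)$ lie in $M'+M(f)$, where $\dim M(f)\le c$.

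**Claim.** *For every clopen partition $\mathcal R$ of $Y$, there are $h_1,\dots,h_k\in B$, with $h_k=1$, such that the sets $h_i(W\cap E)$ cover all but at most $kc+1$ parts of $\mathcal R$.*

To prove the claim, choose distinct loops $a_R\in A\cap W$ for $R\in\mathcal R$, and let $g=\prod_Rp(R,a_R)\in N(A)$. Write $g=g_1\cdots g_k$ with $g_i\in F\cup V$. Put $h_i=\sigma(g_{i+1}\cdots g_k)^{-1}$ and
$$M''=M'+\sum_{i=1}^k(g_1\cdots g_{i-1})_*M(g_i).$$
Then $\dim M''/M'\le kc$. By induction, $(g_1\cdots g_i)_*M'\subset M''$ for all $i$. By (3.1), there is a constant $b_0\in M$ such that, for every $R\in\mathcal R$ and $x\in R$,
$$a_R=b_0+\sum_{i=1}^k(g_1\cdots g_{i-1})_*\,b_{g_i}(h_i^{-1}x).$$
If some $x\in R$ lies in none of the sets $h_i(W\cap E)$, it follows that $a_R\in b_0+M''$. The loops $a_R$ are linearly independent modulo $M'$, so this happens for at most $kc+1$ parts. The claim is proved.

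Apply the claim to a sequence of partitions with mesh tending to $0$. For each one, choose a tuple in $Y^{kc+1}$ that has an entry in every exceptional part. Pass to a subsequence along which the tuples converge, and let $Q$ be the set of entries of the limit. A compact subset of $(A\cap E)\setminus Q$ eventually misses all exceptional parts. It is then covered by the corresponding $k$ sets $h_i(W\cap E)$. ∎

*Proof of Theorem B.* If $\mathrm{PMap}(\Gamma)$ is CB in $G$, then $E_\ell$ is a single block by Lemma 3.2. The equivalence now follows from Theorem 4.1 with $A=\Omega$, together with Proposition 3.5.

Finally, the quotient of a Polish group by a closed normal subgroup that is CB in it is a coarse equivalence [R, Proposition 4.37]. The preimage of a symmetric CB generating neighborhood of the identity in $H$ is then a CB generating set for $G$, and $\sigma$ changes the corresponding word distances by at most $1$. ∎

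## 5. Classification of the intermediate groups

We now prove the main theorem.

**Theorem 5.1** (Theorem A, revisited). *Suppose $\Gamma$ is not a tree.*

*(i) $G$ is locally CB if and only if $H$ is locally CB and (1) and (2) hold.*

*(ii) $G$ is finitely generated over every open subgroup if and only if $H$ is and (3) holds.*

*(iii) If $\Gamma$ has infinite rank, then $G$ is CB if and only if $H$ is CB and $E_\ell$ is a single block that absorbs $E$.*

By Section 2.3, parts (i) and (ii) together give the criterion for CB generation.

### 5.1. Local and global boundedness

*Proof of (i).* Suppose $G\cap\mathcal V_K$ is CB. Then $H$ is locally CB, and $N(A)$ is CB for each $A\in\mathcal P_K$. By Lemma 3.2, every periodic set is a union of sets $A\cap E_\ell$ with $A\in\mathcal P_K$. This gives (1). By Theorem 4.1, a block absorbs $A\cap E$ for each part $A$ that meets it. It therefore absorbs their union, which gives (2).

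Conversely, assume that $H$ is locally CB and that (1) and (2) hold. Choose a tidy $K_0$ so large that, with $V_0=G\cap\mathcal V_{K_0}$:

- $\sigma(V_0)$ is CB in $H$;
- each $U_j$ is a union of parts of $\mathcal P_{K_0}$;
- each block absorbs $A\cap E$ for every $A\in\mathcal P_{K_0}$ that meets it.

By Theorem 4.1 and Proposition 3.5, $V_0\cap\mathrm{PMap}(\Gamma)$ is CB in $G$. Let $\Sigma_0$ be the group of elements of $\Sigma_H$ that preserve each part of $\mathcal P_{K_0}$. Lemma 2.2 gives
$$V_0=\Sigma_0\cdot(V_0\cap\mathrm{PMap}(\Gamma)).$$
It remains to show that $\Sigma_0$ is $V$-bounded for every $V=G\cap\mathcal V_K$.

Apply Lemma 4.4 to $B=\sigma(V_0)$, with $\lambda\le c$ on $\widetilde B$. Since $\lambda$ vanishes on $\Sigma_0$,
$$\Sigma_0\subset\widetilde B\cdot S_c,\qquad\text{where } S_c=\{r\in S(\Omega):\lambda(r)\le c\}.$$
In finite rank, $S_c$ is finite. In infinite rank, the vector $(\Phi_{U_j}(r))_j$ takes finitely many values on $S_c$. Choose one element of $S_c$ for each value. If $r_0$ is the chosen element with the same vector as $r$, Lemma 3.3 writes $rr_0^{-1}$ as a product of at most $2c$ transpositions and an element of $\prod_jS(U_j)$. By Lemma 4.3, $S_c$ is $V$-bounded. ∎

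*Proof of (iii).* If $H$ is CB and $V\le G$ is open, then $G=(F\cup V)^k\,\mathrm{PMap}(\Gamma)$ for some finite $F$ and some $k$. So $G$ is CB exactly when $H$ is CB and $\mathrm{PMap}(\Gamma)$ is CB in $G$. Now apply Theorem B. ∎

**Remark 5.2.** In finite rank $r\ge2$, the group $G$ maps continuously onto $\mathrm{Out}(F_r)$, so it is not CB. In rank one, $g\mapsto\max b_g-\min b_g$ is a continuous length function, and it is unbounded if $|E|\ge2$. For one loop and one end, $G$ is finite.

### 5.2. Finite generation over open subgroups

*Proof of (ii).* Suppose $G$ is finitely generated over every open subgroup. Then so is its quotient $H$. Let $Z\subset X$ be compact and $H$-invariant. Choose $K$ so that every part of $\mathcal P_K$ meeting $Z$ lies in $X$. Put $V=G\cap\mathcal V_K$, and write $G=\langle V,F\rangle$ with $F$ finite and symmetric.

In the basis $L$, the function $b_g|_Z$ has finitely many nonzero components, each in $C(Z,\mathbb Z)$. Let $\Lambda$ be the $\mathbb ZH$-module generated by $1$ and the components of $b_f|_Z$ for $f\in F$. By (3.1), the set of $g$ for which all components of $b_g|_Z$ lie in $\Lambda$ is closed under products. It contains $F$, and it contains $V$ by (2.3). So it is all of $G$.

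Taking $g=p(Y,a)$ shows that $\chi_{Y\cap Z}\in\Lambda$ for every compact open $Y\subset X$. Thus $\Lambda=C(Z,\mathbb Z)$, which proves (3).

For the converse, fix $V=G\cap\mathcal V_K$ and a loop $a_0$. Let $W$ be the union of the parts of $\mathcal P_K$ that meet $E_\ell$. Then $Z=E\setminus H(W\cap E)$ is a compact invariant subset of $X$. Write $C_c(X,\mathbb Z)$ for the compactly supported locally constant functions. Let $G'$ be generated by $V$ and the following finitely many elements:

- elements of $\Sigma_H$ whose images generate $H$ over the open subgroup $\sigma(V\cap\Sigma)$;
- one transposition from each orbit under conjugation by $V\cap S(\Omega)$;
- one shift between each pair of parts of $\mathcal P_K$ that meet $E_\ell$;
- the automorphism $a_0\mapsto a_0^{-1}$ and, if there is a second loop $a_1$, the automorphism $a_0\mapsto a_0a_1$;
- the maps $p(a_0^{\xi})$, for finitely many $\xi\in C_c(X,\mathbb Z)$ whose restrictions generate the module $C(Z,\mathbb Z)$.

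The group $G'$ contains all transpositions. Using the shifts and Lemma 3.3, it contains $S(\Omega)$, and hence $\Sigma_H$. By Nielsen's generating set, it contains $\mathrm{Aut}(\mathbb F_{L_0})$ for every finite $L_0$.

We claim that $G'$ contains $p(Y,a)$ for every clopen $Y\subset\Omega$ and every loop $a\notin Y$. We may assume that $Y$ lies in one part $A$ of $\mathcal P_K$. If $A$ is a single loop, then $p(Y,a)$ is one of the automorphisms just obtained.

Suppose $A$ meets $E_\ell$. After multiplying by such an automorphism to remove one loop from $Y$, we may assume there is a loop $a'\in A\setminus Y$. Then $p(Y,a)$ is conjugate under $S(\Omega)$ to $p(Y,a')\in D(A)\subset V$.

For the remaining parts, which lie in $X$, consider
$$\Lambda'=\{\xi\in C_c(X,\mathbb Z):p(a_0^\xi)\in G'\}.$$
Since $\Sigma_H\subset G'$, this is an $H$-invariant subgroup that does not depend on $a_0$. By the previous paragraph, it contains the functions supported in $W\cap X$. By compactness of supports, it contains all those supported in $H(W\cap X)=X\setminus Z$. These form the kernel of the restriction $C_c(X,\mathbb Z)\to C(Z,\mathbb Z)$. The last family of generators now gives $\Lambda'=C_c(X,\mathbb Z)$, and the claim follows.

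So $G'$ contains $N(\Omega)$. It is open, hence closed, and therefore contains $\mathrm{PMap}(\Gamma)$ by Proposition 3.5. Thus $G'=G$. ∎

**Remark 5.3.** No condition in Theorem A follows from the others. For $H=1$, only (1) fails when $E=E_\ell$ is infinite, and only (3) fails when $E$ is infinite and the rank is finite.

For (2), let $E$ be the one-point compactification of $\mathbb N\times(\mathbb Z\cup\{-\infty\})$, and let $E_\ell$ be the added point. Let $H\cong\mathbb Z$ translate the second coordinate. Then $H$ is discrete, and (1) and (3) hold. Any neighborhood $U$ of $E_\ell$ contains a whole row. If $W$ omits a neighborhood of $-\infty$ in that row, then finitely many translates of $W$ miss infinitely many points of $U$. Since CB subsets of $H$ are finite, (2) fails.

## 6. Full mapping class groups

Throughout this section, $H=\mathrm{Homeo}(E,E_\ell)$. Two disjoint homeomorphic clopen sets can be exchanged by an involution in $H$ that fixes all other points. We call it a **swap**.

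### 6.1. All ends accumulated by loops

*Proof of Corollary C.* When $E=E_\ell$, condition (3) is vacuous. Condition (2) holds once (1) does, because a block is a neighborhood of itself. So we check (1).

Let $E_0$ be the set of isolated points of $E$, and let $E_1=E\setminus\overline{E_0}$. If $E_0$ is infinite, a periodic set contains all or none of it, since otherwise transpositions of isolated points would produce infinitely many translates. Swapping clopen Cantor sets shows in the same way that a periodic set contains all or none of $E_1$. Since $E_0\cup E_1$ is dense, there are finitely many periodic sets. Theorem A gives the first assertion.

If $E$ is countably infinite, then $E_0$ is infinite and dense, so $E$ is a single block. For the stated $\alpha$ and $n$, the group $\mathrm{Homeo}(E)$ is CB generated and quasi-isometric to the Hamming cube [DHL, Theorem A]. Apply Theorem B. ∎

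### 6.2. Stable neighborhoods

Let $A$ be a stable neighborhood of $x$. Then $O(x)=H(A\setminus\{x\})$, so $O(x)$ is open. Also, every open invariant set containing $x$ contains $A$. The next lemma is essentially in [MR, Section 4].

**Lemma 6.1.** *Let $A$ be a stable neighborhood of $x$, and let $Y\subset O(x)$ be compact and open. Every neighborhood of $x$ contains a clopen copy of $Y$ that avoids $x$, and $(A\sqcup Y,x)\cong(A,x)$. Moreover, $(A',x)\cong(A,x)$ for every clopen $A'$ with $x\in A'\subset\{x\}\cup O(x)$.*

*Proof.* By compactness, $Y$ splits into finitely many clopen pieces, each of which has a copy in $A\setminus\{x\}$. By stability, these copies can be placed in successively smaller neighborhoods of $x$. Repeating this gives disjoint copies of $Y$ that converge to $x$. Shifting along them identifies $A\sqcup Y$ with $A$. Finally, $A'$ is the disjoint union of a pointed copy of $A$ and a compact open subset of $O(x)$. ∎

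In particular, smaller clopen neighborhoods of $x$ are stable. Also, any homeomorphism between compact open subsets of $A\setminus\{x\}$ extends to a homeomorphism of $A$ fixing $x$.

Assume now that $\Gamma$ is stable. By compactness and Lemma 6.1, a decomposition $E=A_1\sqcup\dots\sqcup A_m$ as in the introduction exists. Write $O_i=O(x_i)$ and $A_J=\bigcup_{i\in J}A_i$.

We have $x_i\notin O_j$ for $i\neq j$. Otherwise $A_i\cup A_j$ would be a stable neighborhood of $x_j$, contrary to the minimality of $m$. So either $x_i\in O_i$ and $Hx_i\subset A_i$, or $x_i\notin O$ and $Hx_i\subset\{x_1,\dots,x_m\}$. In particular, $O$ is the set of ends with infinite orbit.

Let $H_0$ be the pointwise stabilizer of the finite set $E\setminus O$. It has finite index, and it contains the open subgroup $P$ of elements preserving every $A_i$. For $h\in H_0$ we have $h^{\pm1}x_i\in A_i$ for all $i$. Hence $hA_i\cap A_j\subset O_i\cap O_j$ for $i\ne j$, and so
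$$hA_J\,\triangle\,A_J\subset R_J\qquad(h\in H_0).\tag{6.1}$$

### 6.3. The homeomorphism group of the end space

**Proposition 6.2.** *The group $H$ is locally CB. It is CB generated if and only if every $R_J$ is cocompact. It is CB if and only if every $R_J$ is a finite union of sets $O(y)$ with $y$ of Cantor type.*

*Proof.* Each $A_i$ is self-similar: in every finite clopen partition, some part contains a clopen copy of $A_i$. A surface of zero or infinite genus with self-similar end space has CB mapping class group [MR, Proposition 3.1]. That group maps continuously onto the homeomorphism group of its pair of end spaces. So $P=\prod_i\mathrm{Homeo}(A_i,A_i\cap E_\ell)$ is CB, and $H$ is locally CB.

*Necessity of cocompactness.* If $H$ is CB generated, Lemma 2.3 gives $H_0=\langle P,F\rangle$ with $F$ finite. By (6.1), $C=\bigcup_{f\in F}(fA_J\triangle A_J)$ is a compact subset of $R_J$. The elements $h\in H_0$ with $hA_J\triangle A_J\subset HC$ form a subgroup containing $P$ and $F$, so they form all of $H_0$.

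Let $y\in O_i\cap O_j$, with $i\in J$ and $j\notin J$. Swapping copies of a neighborhood of $y$ in $A_i\setminus\{x_i\}$ and $A_j\setminus\{x_j\}$ shows that $y\in HC$. Hence $R_J=HC$.

*Sufficiency of cocompactness.* Choose a finite family $\mathcal C$ of stable neighborhoods such that every $R_J$ is a union of sets $HC$ with $C\in\mathcal C$.

Consider the clopen partitions $(B_1,\dots,B_m)$ of $E$ with $x_i\in B_i\subset\{x_i\}\cup O_i$. A **move** transfers a compact open set $Y\subset(B_i\setminus\{x_i\})\cap O_j$ from $B_i$ to $B_j$. It is **elementary** if $Y$ is homeomorphic to a member of $\mathcal C$. Let $\mathcal G$ be the graph whose vertices are these partitions and whose edges are the elementary moves.

Let $H_1$ be the pointwise stabilizer of $\{x_1,\dots,x_m\}$. By Lemma 6.1, $H_1$ acts on $\mathcal G$ with one orbit of vertices and finitely many orbits of edges. We show that $\mathcal G$ is connected. Any two vertices $(B_i)$ and $(B_i')$ differ by the moves that transfer $B_i\cap B_j'$. So it suffices to write each move as a product of elementary ones.

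Suppose first that $Y$ is homeomorphic to a clopen subset of some $C\in\mathcal C$ with $C\subset O_i\cap O_j$. If that subset contains the center of $C$, then $Y\cong C$, and the move is elementary. Otherwise $C\sqcup Y\cong C$. Choose a copy $C'$ of $C$ in $B_i\setminus(Y\cup\{x_i\})$, transfer $C'\cup Y$, and then return $C'$. This takes two elementary moves.

In general, a **route** for $y\in O_i\cap O_j$ consists of distinct indices $i=i_0,\dots,i_r=j$ and sets $C_1,\dots,C_r\in\mathcal C$ with
$$y\in HC_t\subset O_{i_{t-1}}\cap O_{i_t}\qquad(1\le t\le r).$$
Every such $y$ has a route. Indeed, let $J$ be the set of indices reachable from $i$ in this way. If $j\notin J$, then $y\in HC\subset R_J$ for some $C\in\mathcal C$. The center of $C$ lies in some $O_k\cap O_l$ with $k\in J$ and $l\notin J$. Then all of $HC$ does, which contradicts the definition of $J$.

By compactness, $Y$ splits into clopen pieces, each of which has a clopen copy in every $C_t$ of some route. Transfer the pieces along their routes, using the first case at each step. Thus $\mathcal G$ is connected, and $H_1\subset\langle P,F\rangle$ for a finite set $F$.

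For $h\in H_0$, the identity or a swap inside $A_i$ takes $x_i$ to $h^{-1}x_i$. Hence $H_0=H_1P$, and $H$ is CB generated.

*Global boundedness.* Suppose the members of $\mathcal C$ can be chosen with centers of Cantor type. By Lemma 6.1, every compact open subset of $HC$ then has a clopen copy in $C$. So in the argument above, one piece of $Y$ per route suffices. There are finitely many routes, so $\mathcal G$ has finite diameter. Therefore $H$ is $P$-bounded, and hence CB.

Conversely, suppose $H$ is CB. Write $R_J=HC_1\cup\dots\cup HC_r$, where $C_t$ is a stable neighborhood of $y_t$ and $r$ is minimal. Then $y_t\notin HC_{t'}$ for $t'\ne t$. If $y_t$ is not of Cantor type, then $Hy_t\cap C_t=\{y_t\}$, so $Hy_t$ meets each compact subset of $R_J$ in a finite set. By (6.1),
$$h\longmapsto\#\big(Hy_t\cap(hA_J\setminus A_J)\big)-\#\big(Hy_t\cap(A_J\setminus hA_J)\big)$$
is a continuous homomorphism $H_0\to\mathbb Z$. It is nonzero on an element of $H_1$ that transfers a copy of $C_t$ from $A_J$ to its complement. This contradicts Lemma 2.3. So each $y_t$ has Cantor type, and $HC_t=O(y_t)$. ∎

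### 6.4. Classification for stable graphs

*Proof of Theorem D.* For trees, $\mathrm{Map}(\Gamma)=H$ and Proposition 6.2 applies. Assume that $\Gamma$ is not a tree. By stability, $E_\ell\subset A_I$.

(a) Let $i\in I$, and consider a periodic set containing $x_i$. The intersection of its translates that contain $x_i$ is a neighborhood of $x_i$ in $E_\ell$, invariant under the stabilizer of $x_i$. Swaps inside $A_i\setminus\{x_i\}$ bring any point of $A_i$ arbitrarily close to $x_i$. So the periodic set contains $A_i\cap E_\ell$. Applying this to complements as well, every periodic set has the form $A_J\cap E_\ell$ with $J\subset I$. This gives (1).

If $A_J\cap E_\ell$ is a block, the same swaps preserve it. By compactness, finitely many translates of any neighborhood of the block under these swaps cover $A_J$. This gives (2). Now apply Theorem A and Proposition 6.2.

(b) By Theorem A and Proposition 6.2, we may assume that every $R_J$ is cocompact. We must show that (3) holds exactly when $O\setminus O_I$ is cocompact.

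Put $Z=E\setminus HA_I$. The orbit closure of any point of $A_I$ meets $E_\ell$, so $Z$ is the largest compact invariant subset of $X$. Hence (3) says that $C(Z,\mathbb Z)$ is finitely generated. Note also that $Z\cap O=O\setminus O_I$.

Suppose $Z\cap O$ is cocompact. Then it lies in $HC_1\cup\dots\cup HC_r$ for some stable neighborhoods $C_t$, each contained in some $A_i\setminus\{x_i\}$. By Lemma 6.1, a clopen subset of $C_t$ that contains its center is an $H$-translate of $C_t$. Every other clopen subset of $C_t$ is the complement in $C_t$ of such a translate. So the functions $\chi_{C_t}$ generate $C_c(\bigcup_tHC_t,\mathbb Z)$.

Any element of $C(Z,\mathbb Z)$ can be made to vanish on $Z\setminus O$ by subtracting multiples of the $\chi_{A_i}|_Z$. Therefore the restrictions of the $\chi_{C_t}$ and the $\chi_{A_i}$ generate $C(Z,\mathbb Z)$.

Conversely, suppose $C(Z,\mathbb Z)$ is finitely generated over $\mathbb ZH$, and hence over $\mathbb ZH_0$. We may take as generators the $\chi_{A_i}|_Z$ and finitely many functions supported in a compact set $C\subset Z\cap O$. The invariant set
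$$R=HC\cup\bigcup_i(Z\cap R_{\{i\}})\ \subset\ Z\cap O$$
is cocompact. By (6.1), every $H_0$-translate of a generator is constant on each set $(A_i\cap Z)\setminus R$. These translates separate the points of $Z$, so $Z\setminus R$ has at most $m$ points. Being finite and invariant, it misses $O$. Thus $Z\cap O=R$.

(c) By Theorem A and Proposition 6.2, we may assume that $H$ is CB. Let $J\subset I$. If $R_J$ misses $E_\ell$, then $A_J\cap E_\ell$ is periodic by (6.1). If $R_J$ meets $E_\ell$, then some element of $H_1$ moves $A_J\cap E_\ell$. Its image contains the same centers $x_i$, so it is not of the form $A_{J'}\cap E_\ell$. Then $A_J\cap E_\ell$ is not periodic, by the proof of (a). Hence $E_\ell$ is a single block exactly when $R_J$ meets $E_\ell$ for all $\emptyset\ne J\subsetneq I$.

Assume this is so. If $E_\ell$ absorbs $E$, then taking $W=A_I$ shows that $Z$ is finite. Since $Z$ is invariant, $O=O_I$.

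Conversely, suppose $O=O_I$, and put $Q=\{x_1,\dots,x_m\}$. A compact subset of $E\setminus Q$ is covered by compact open sets $Y_i\subset O_i\setminus Q$ with $i\in I$. By Lemma 6.1, one swap moves $Y_i$ into any given neighborhood of $x_i$. So $E_\ell$ absorbs $E$, with $k=|I|$ and $B=H$. ∎

## References

Numbering follows the arXiv versions where these are listed.

[AB] Y. Algom-Kfir and M. Bestvina, *Groups of proper homotopy equivalences of graphs and Nielsen realization*, arXiv:2109.06908.

[BDHL] B. Branman, G. Domat, H. Hoganson and R. A. Lyman, *Graphical models for topological groups: A case study on countable Stone spaces*, arXiv:2411.15337.

[DHK1] G. Domat, H. Hoganson and S. Kwak, *Coarse geometry of pure mapping class groups of infinite graphs*, Adv. Math. 413 (2023), 108836.

[DHK2] G. Domat, H. Hoganson and S. Kwak, *Generating sets and algebraic properties of pure mapping class groups of infinite graphs*, arXiv:2309.07885.

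[DHL] G. Domat, H. Hoganson and R. A. Lyman, *Coarse geometry of homeomorphism groups: Classifying countable Stone spaces*, arXiv:2607.01196.

[DNT] J. D. Dixon, P. M. Neumann and S. Thomas, *Subgroups of small index in infinite symmetric groups*, Bull. London Math. Soc. 18 (1986), 580–586.

[K] R. Klein, *Dense conjugacy classes and stability of locally finite graphs*, arXiv:2512.12033.

[MR] K. Mann and K. Rafi, *Large-scale geometry of big mapping class groups*, Geom. Topol. 27 (2023), 2237–2296.

[R] C. Rosendal, *Coarse geometry of topological groups*, Cambridge Tracts in Mathematics 223, Cambridge University Press, 2022.

[U] B. Udall, *The sphere complex of a locally finite graph*, arXiv:2407.07976.
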